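# The integral Bloch–Okounkov theorem and the characters of the p-adic Heisenberg algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a quasimodular form of level one has integer Fourier coefficients if and only if it is the $q$-bracket of an integer-valued shifted symmetric function. Consequently, for every prime $p$, the $q$-brackets of $p$-adic shifted symmetric functions form exactly Katz's ring of $p$-adic modular forms. For $p\ge5$, every $p$-adic modular form in Serre's sense is the $q$-bracket of a function of the same weight. We also prove that the character map of the $p$-adic Heisenberg vertex operator algebra is surjective for every $p$, which solves a problem of Franc and Mason.

## 1. Introduction

Let $\mathcal P$ be the set of partitions. The $q$-bracket of a function $f$ on $\mathcal P$ is
$$\langle f\rangle_q=\prod_{n\ge1}(1-q^n)\sum_{\lambda\in\mathcal P}f(\lambda)q^{|\lambda|}.$$
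Define functions $Q_k$ by the Laurent expansion
$$W_\lambda(z)=\sum_{i\ge1}e^{(\lambda_i-i+1/2)z}=\sum_{k\ge0}Q_k(\lambda)z^{k-1}.$$
The algebra of shifted symmetric functions is $\Lambda=\mathbb Q[Q_2,Q_3,\dots]$, with $Q_k$ of weight $k$. We regard $M=\mathbb Q[E_4,E_6]$ and $\widetilde M=\mathbb Q[E_2,E_4,E_6]$ as subrings of $\mathbb Q[[q]]$, so forms may have mixed weight. The Bloch–Okounkov theorem [BO, Z] says that $\langle\Lambda_k\rangle_q\subseteq\widetilde M_k$ in each weight $k$.

Put
$$\Lambda_{\mathbb Z}=\{f\in\Lambda: f(\mathcal P)\subseteq\mathbb Z\},\qquad \widetilde M_{\mathbb Z}=\widetilde M\cap\mathbb Z[[q]],\qquad D=M\cap\mathbb Z[[q]].$$
The ring $D$ is Katz's ring of divided congruences [K1]. Let $V_p$ be its closure in $\mathbb Z_p[[q]]$ under uniform convergence of coefficients. Then $V_p[1/p]$ is the sup-norm completion of $\mathbb Q_p[E_4,E_6]$, and $V_p$ is its unit ball. The completion contains Serre's $p$-adic modular forms of all weights, among them $E_2$ [S, §2.1]. Hence $\widetilde M_{\mathbb Z}\subset V_p$.

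### Previous results

Griffin, Jameson and Trebat-Leder [GJT] began the $p$-adic study of the $q$-bracket. For $p\ge5$ and $p-1\nmid k$, they constructed a regularization $Q_k^{(p)}$ which is a $p$-adic limit of normalized $Q_j$, and whose bracket is a $p$-adic modular form. They suggested that products behave similarly. Van Ittersum [vI] proved that all polynomials in the $Q_k^{(p)}$ have quasimodular brackets on $\Gamma_0(p^2)$.

These results do not say which forms, or which congruences, come from partitions. Even the rational equality $\langle\Lambda_k\rangle_q=\widetilde M_k$ is recorded as open by Segal [Se], who verifies it for $k\le16$.

There is a parallel problem for the Heisenberg vertex operator algebra $\mathcal F=\mathbb Q[h_{-1},h_{-2},\dots]$. Its normalized character map is
$$\chi(v)=\prod_{n\ge1}(1-q^n)\sum_{n\ge0}\operatorname{Tr}\big(o(v)\mid\mathcal F_n\big)q^n,$$
where $o(v)$ is the zero mode. It maps $\mathcal F$ onto $\widetilde M$ [DMN].

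Franc and Mason [FM1] constructed the $p$-adic Heisenberg algebra $\mathsf S=\mathsf S^\circ[1/p]$, where $\mathsf S^\circ$ is the $p$-adic completion of $\mathbb Z[h_{-1},h_{-2},\dots]$. (They denote it by $S_1$.) They extended $\chi$ to a map $\mathsf S\to V_p[1/p]$ and asked for its image. The image was known to contain $p$-adic Eisenstein series [FM1, BF1]. For $p=2$ it was known to contain the $7/4$-overconvergent forms of weight zero [FM2], later improved to the $1/2$-overconvergent ones [BF2]. Surjectivity is stated as an open question in [BF2].

### New results

**Theorem A.** $\ \langle\Lambda_{\mathbb Z}\rangle_q=\widetilde M_{\mathbb Z}$.

Thus every congruence between quasimodular forms comes from a congruence between functions on partitions. Precisely, if $f\in\Lambda_{\mathbb Z}$, $F\in\widetilde M_{\mathbb Z}$ and $F\equiv\langle f\rangle_q\pmod m$, then $F=\langle g\rangle_q$ for some $g\in f+m\Lambda_{\mathbb Z}$.

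Theorem A also gives $\langle\Lambda_k\rangle_q=\widetilde M_k$ for all $k$. That rational statement can alternatively be deduced from [DMN] and Proposition 2.1 below. The substance of Theorem A is that no denominators are needed.

Let $\mathcal C_p$ be the uniform closure of $\Lambda_{\mathbb Z}$ among functions $\mathcal P\to\mathbb Z_p$. Let $n_{a,N}(\lambda)$ be the number of cells $(i,j)$ of $\lambda$ whose content $j-i$ is congruent to $a$ modulo $N$. Call $f:\mathcal P\to\mathbb Z/p^r$ a *residue function* if, for some power $N$ of $p$, it depends only on the numbers $n_{a,N}(\lambda)\bmod N$.

**Theorem B.** *Let $p$ be prime.*

1. *The $q$-bracket maps $\mathcal C_p$ onto $V_p$. Its kernel is the closure of its kernel on $\Lambda_{\mathbb Z}$.*
2. *A series in $(\mathbb Z/p^r)[[q]]$ is the reduction of an element of $D$ if and only if it is the $q$-bracket of a residue function.*
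3. *Let $p\ge5$ and $k\in\mathbb Z_p\times\mathbb Z/(p-1)$. A series $F\in\mathbb Z_p[[q]]$ is a $p$-adic modular form of weight $k$ in Serre's sense if and only if $F=\langle f\rangle_q$, where $f:\mathcal P\to\mathbb Z_p$ is a uniform limit of homogeneous functions $f_i\in\Lambda_{k_i}$ with $k_i\to k$.*

Part 3 says that the limiting procedure of [GJT] produces every one of Serre's forms.

**Theorem C.** *For every prime $p$, the character map $\chi:\mathsf S\to V_p[1/p]$ is surjective. More precisely, $\chi(\mathsf S^\circ)=V_p$ for odd $p$, while $2V_2\subseteq\chi(\mathsf S^\circ)\subsetneq V_2$ for $p=2$.*

The common difficulty is that neither $\langle\cdot\rangle_q$ nor $\chi$ is multiplicative. We show in §3 that $D$ is generated by certain Lambert series, and we must then realize all their products. For Theorem A we do so by solving a norm equation in the exponent of a vertex operator. For Theorem C we use relations among weight-one Eisenstein series to remove repeated factors.

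### Notation

Write
$$w=e^z=1+T,\qquad \vartheta(z)=2\sinh(z/2),\qquad \delta_z(t)=e^{zt}-2+e^{-zt}.$$
Let $\mathrm{Int}\subset\mathbb Q[t]$ be the ring of integer-valued polynomials. For a function $\phi$ on $\mathbb Z$, put
$$y_d=\frac{q^d}{1-q^d},\qquad L_j=\sum_{d\ge1}d^jy_d,\qquad X(\phi)=\sum_{d\ge1}\big(\phi(d)-\phi(-d)\big)y_d .$$
For even $k\geq2$ we have $E_k=1-\frac{2k}{B_k}L_{k-1}$. Hence $X(\phi)\in\widetilde M_{\mathbb Z}$ for $\phi\in\mathrm{Int}$, and $X(\phi)\in D$ if also $\phi'(0)=0$.

We use the theta and Weierstrass functions in the normalization
$$\Theta(z)=\vartheta(z)\prod_{n\ge1}\frac{(1-wq^n)(1-w^{-1}q^n)}{(1-q^n)^2}=\vartheta(z)\exp\Big(-\sum_{d\ge1}\delta_z(d)\frac{y_d}{d}\Big),$$
$$\wp(z)=\frac1{12}+\frac1{\vartheta(z)^2}+\sum_{d\ge1}d\,\delta_z(d)y_d=\frac1{z^2}+\frac{E_4}{240}z^2-\frac{E_6}{6048}z^4+\cdots .$$
The coefficient of $z^{k-2}$ in $\wp$ lies in $M_k$.

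## 2. Shifted symmetric functions from vertex operators

Identify $\mathcal F$ with the ring of symmetric functions, taking $h_{-d}$ to be the $d$-th power sum. The Schur functions $s_\lambda$ are orthonormal for the Hall inner product, and the adjoint of multiplication by $h_{-d}$ is $h_d=d\,\partial/\partial h_{-d}$. For a function $\rho$ on $\mathbb Z\setminus\{0\}$ with values in a $\mathbb Q$-algebra, define
$$\Gamma_\rho=\exp\Big(\sum_{d\ge1}\rho(d)h_{-d}\Big)\exp\Big(\sum_{d\ge1}\rho(-d)h_d\Big),$$
$$\Omega_\rho(\lambda)=(s_\lambda,\Gamma_\rho s_\lambda),\qquad \nu_\rho(t)=t^2\rho(t)\rho(-t).$$
Let $\beta$ be the linear functional on $t^2\mathbb Q[t^2]$ with $\beta(t^k)=-B_k/2k$. Applied coefficientwise, it satisfies
$$e^{\beta(\delta_z)}=z/\vartheta(z).\tag{1}$$

Part (i) below is the standard free boson trace formula. The principle behind (ii) and (iii) appears in the work of van Ittersum and Ruzza [vIR]. We include proofs.

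**Proposition 2.1.** *Let $\rho\in\mathbb Q[t][[z_1,\dots,z_m]]$ vanish at $z_1=\dots=z_m=0$.*

*(i) $\langle\Omega_\rho\rangle_q=\exp\big(\sum_{d\ge1}\nu_\rho(d)y_d/d\big)$.*

*(ii) $\Omega_\rho\in\Lambda[[z_1,\dots,z_m]]$.*

*(iii) If $t\rho$ is a power series in $tz_1,\dots,tz_m$, then the coefficient of each monomial of degree $k$ in $e^{\beta(\nu_\rho)}\Omega_\rho$ lies in $\Lambda_k$.*

*Proof.* The sum $\sum_\lambda\Omega_\rho(\lambda)q^{|\lambda|}$ is a graded trace, so we may compute it in the basis of monomials in the $h_{-d}$. There it factors over $d$. The coefficient of $h_{-d}^n$ in $e^{ah_{-d}}e^{bh_d}h_{-d}^n$ is $\sum_j\binom nj(dab)^j/j!$. Since $(1-q^d)\sum_n\binom njq^{dn}=y_d^j$, we obtain (i).

For (ii) and (iii), take the generic series $\rho=\sum_{j\ge1}r_jt^{j-1}$ with $\deg r_j=j$. It suffices to show that the coefficients of degree $k$ in $e^{\beta(\nu_\rho)}\Omega_\rho$ lie in $\Lambda_k$. The substitution $r_j=\sum_{i=1}^n(u_i^j-v_i^j)/j!$ preserves degree and is injective in degrees at most $n$. So we may assume
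$$t\rho(t)=\sum_{i=1}^n(e^{u_it}-e^{v_it}).$$

We use the boson–fermion correspondence [O, Appendix A]. It identifies $s_\lambda$ with the semi-infinite wedge indexed by $\{\lambda_i-i+\frac12\}$. Let $\psi(u)=\sum_k e^{ku}\psi_k$ and $\psi^*(v)=\sum_k e^{-kv}\psi_k^*$, with $k\in\mathbb Z+\frac12$, be the wedging and contracting fields. For $\operatorname{Re}u_i>\operatorname{Re}v_j$, the operator
$$\psi(u_1)\cdots\psi(u_n)\psi^*(v_n)\cdots\psi^*(v_1)$$
acts on $\mathcal F$ as a scalar multiple of $\Gamma_\rho$. Its diagonal entry at $\lambda$ is
$$\sum_K\det(e^{ku_i})_{k\in K,\,i}\ \det(e^{-kv_j})_{k\in K,\,j},$$
summed over the $n$-element subsets $K$ of $\{\lambda_i-i+\frac12\}$. By Cauchy–Binet this is $\det W_\lambda(u_i-v_j)$. Since $\Omega_\rho(\varnothing)=1$ and $W_\varnothing=1/\vartheta$,
$$\Omega_\rho(\lambda)=\frac{\det W_\lambda(u_i-v_j)}{\det\big(1/\vartheta(u_i-v_j)\big)}.$$

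We have $\nu_\rho=\sum_{i,j}\delta_{u_i-v_j}-\sum_{i<j}(\delta_{u_i-u_j}+\delta_{v_i-v_j})$. Cauchy's determinant formula and (1) therefore give
$$e^{\beta(\nu_\rho)}\Omega_\rho(\lambda)=\frac{\prod_{i,j}(u_i-v_j)\cdot\det W_\lambda(u_i-v_j)}{\prod_{i<j}(u_i-u_j)(v_j-v_i)}.$$
The numerator is a power series over $\Lambda$, alternating in the $u_i$ and in the $v_j$, so it is divisible by the denominator. Its coefficients of degree $n^2-n+k$ lie in $\Lambda_k$, and the denominator has degree $n^2-n$. ∎

Let $R$ be a subring of a $\mathbb Q$-algebra. Call $\rho$ *$R$-admissible* if both series $\exp(\sum_{d\ge1}\rho(\pm d)h_{-d})$ have all their Schur coefficients in $R$.

**Lemma 2.2.** *If $\rho$ is $R$-admissible, then $\Omega_\rho$ takes values in $R$. The admissible functions form an additive group, which contains:*

*(a) $c\,g^t/t$, for $g\in R^\times$ and $c\in\mathbb Q$ with all $\binom cj\in R$;*

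*(b) $\epsilon\,b(t)$, for $\epsilon\in R$ with $\epsilon^2=0$ and any $R$-valued function $b$.*

*Proof.* Multiplication by a Schur function has an integer matrix in the Schur basis, and so does its adjoint. This proves the first two assertions. In case (a) the two series are $(\sum_{n\ge0}g^{\pm n}s_{(n)})^{\pm c}$. In case (b) they are $1+\epsilon\sum_d b(\pm d)h_{-d}$. ∎

## 3. Generators for the divided congruences

We use Katz's $q$-expansion principle for generalized $p$-adic modular functions [K2, Chapter V]. It holds for every prime $p$, and we need it in the following form.

**(K)** *Let $G$ be a polynomial over $\mathbb Z$ with $G(E_4,E_6)\in p^n\mathbb Z[[q]]$. Let $E$ be an elliptic curve over a $\mathbb Z/p^n$-algebra, with an isomorphism of formal groups $\varphi:\widehat E\to\widehat{\mathbb G}_m$. Then $G(c_4,-c_6)=0$, where $c_4,c_6$ are the invariants of $(E,\varphi^*(dw/w))$.*

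The statement extends to Weierstrass cubics that may have singular fibres. To see this, take the universal Weierstrass cubic over $R=(\mathbb Z/p^n)[a_1,a_2,a_3,a_4,a_6]$. The isomorphisms of its formal group with $\widehat{\mathbb G}_m$ are represented by a pro-étale $\mathbb Z_p^\times$-torsor $\operatorname{Spec}R'$ over the open locus of height one. Thus $R'$ is flat over $R$. The discriminant is a nonzerodivisor in $R$, hence in $R'$. By (K), $G(c_4,-c_6)$ vanishes in $R'$ after inverting the discriminant, so it vanishes in $R'$.

That the coefficients of a trivialized Weierstrass model generate the divided congruences is a known consequence of Katz's theory (compare [K1, B]). We need a particular smaller set of generators.

**Proposition 3.1.** *The ring $D$ is generated by the series $X(t^2\phi)$ with $\phi\in\mathrm{Int}$.*

*Proof.* Let $\mathcal B\subseteq D$ be the ring they generate. It contains $L_3=-X\big(t^2\binom t2\big)$. Put $x=\wp-\frac1{12}\in M((T))$, and let primes denote $d/dz=(1+T)\,d/dT$. Since $w^t=\sum_k\binom tkT^k$,
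$$x'=\Big(\frac{1+T}{T^2}\Big)'+X(t^2w^t)=-2T^{-3}+\cdots\ \in\ \mathcal B((T)).$$

*Step 1: $x\in\mathcal B((T))$.* The equation $\wp'^2=4\wp^3-\frac{E_4}{12}\wp+\frac{E_6}{216}$ implies
$$12xx'=x'''-x',\qquad E_4x+\frac{E_4-E_6}{12}=x''''-30x'^2.$$
Both right-hand sides lie in $\mathcal B((T))$. Suppose the image of $x$ in the $\mathcal B((T))$-module $(M/\mathcal B)((T))$ is nonzero, with leading term $cT^n$. Then $n\ge2$, because $x=T^{-2}+T^{-1}+O(T^2)$. The first identity gives $24c=0$, and the second gives $E_4c=0$. Hence $c=(E_4-240L_3)c=0$, a contradiction.

*Step 2: a Weierstrass model over $\mathcal B$.* Put $y=(x'-x)/2=-T^{-3}+\cdots$. Then $x$ and $y$ satisfy Tate's equation
$$y^2+xy=x^3+a_4x+a_6,\qquad a_4=-5L_3,$$
whose invariants are $c_4=E_4$ and $c_6=-E_6$. Differentiating gives $y=3x^2+a_4-y'$. Also
$$y'=\frac{x''-x'}2=(1+T)^2\cdot\frac12\frac{d^2x}{dT^2}\in\mathcal B((T)).$$
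So $y\in\mathcal B((T))$, and the equation shows that $a_6\in\mathcal B$.

The series $-x/y=T+\cdots\in\mathcal B[[T]]$ identifies the invariant differential $dx/(2y+x)$ with $dw/w$. Since $\mathcal B$ is torsion-free, it is an isomorphism from $\widehat{\mathbb G}_m$ to the formal group of this cubic.

*Step 3.* Let $F\in D$. Write $mF=G(E_4,E_6)$ with $m\ge1$ and $G$ a polynomial over $\mathbb Z$. For each prime power $p^n\mid m$, apply the extended form of (K) to our cubic over $\mathcal B/p^n\mathcal B$. It gives $G(E_4,E_6)\in p^n\mathcal B$. Thus $mF\in m\mathcal B$, so $F\in\mathcal B$. ∎

## 4. Proof of Theorem A

Let $J=\langle\Lambda_{\mathbb Z}\rangle_q$. By the Bloch–Okounkov theorem, $J$ is a subgroup of $\widetilde M_{\mathbb Z}$.

**Proposition 4.1.** $D+L_1D\subseteq J$.

*Proof.* Fix $\phi_1,\dots,\phi_n\in\mathrm{Int}$, and define the even polynomials $\gamma_i=t(\phi_i(t)-\phi_i(-t))$. Take commuting variables $\epsilon_i$ with $\epsilon_i^2=0$. For nonempty $I\subseteq\{1,\dots,n\}$, write $\epsilon_I=\prod_{i\in I}\epsilon_i$ and $c_I=(-1)^{|I|-1}(|I|-1)!$. Define
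$$K(t)=\prod_I\Big(1+c_I\epsilon_I\,t\,\phi_{\min I}(t)\prod_{i\in I\setminus\{\min I\}}\gamma_i(t)\Big).$$
Since $\log(1+\sum_i\epsilon_i\gamma_i)=\sum_Ic_I\epsilon_I\prod_{i\in I}\gamma_i$, we have
$$K(t)K(-t)=\prod_I\Big(1+c_I\epsilon_I\prod_{i\in I}\gamma_i\Big)=1+\sum_i\epsilon_i\gamma_i(t).\tag{2}$$

Set $\rho(t)=\frac{w^t-1}{t}K(t)$. We can write $K=1+t\sum_I\epsilon_Ib_I$ with $b_I\in\mathrm{Int}$, so
$$\rho(t)=\frac{w^t}t-\frac1t+\sum_I\epsilon_I(w^t-1)b_I(t).$$
By Lemma 2.2, $\rho$ is admissible for $\mathbb Z[[T]][\epsilon_1,\dots,\epsilon_n]$. Together with Proposition 2.1(ii), this shows that the coefficient of each $\epsilon_1\cdots\epsilon_nT^j$ in $\Omega_\rho$ belongs to $\Lambda_{\mathbb Z}$.

By (2), $\nu_\rho=\delta_z\cdot(1+\sum_i\epsilon_i\gamma_i)$. Proposition 2.1(i) now gives
$$[\epsilon_1\cdots\epsilon_n]\langle\Omega_\rho\rangle_q=\frac{\vartheta(z)}{\Theta(z)}\prod_{i=1}^nX(\delta_z\phi_i)\ \in\ J[[T]].\tag{3}$$

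The $T$-coefficients of $\delta_z=t^2T^2+O(T^3)$ lie in $\mathrm{Int}$ and vanish to order at least two at $t=0$. Hence
$$\prod_iX(\delta_z\phi_i)=T^{2n}(Y_0+Y_1T+\cdots),\qquad Y_j\in D,\quad Y_0=\prod_iX(t^2\phi_i).$$
Also $\vartheta/\Theta=1+L_1T^2+O(T^3)$. So (3) gives $Y_0\in J$ and $Y_2+L_1Y_0\in J$. By Proposition 3.1 the products $Y_0$, including the empty product, span $D$. Thus $D\subseteq J$, and then $L_1D\subseteq J$. ∎

Elements of $\widetilde M_{\mathbb Z}$ can involve $E_2$ with arbitrarily large denominators. The next lemma supplies them. Let $H$ be the derivation of $M$ that multiplies $M_k$ by $k$.

**Lemma 4.2.** $D+2H(D)=M$.

*Proof.* Otherwise $M/(D+2H(D))$ is a nonzero divisible torsion group, so it surjects onto $\mathbb Q_p/\mathbb Z_p$ for some $p$. The resulting map $\ell_0:M\to\mathbb Q_p/\mathbb Z_p$ lifts to the $\mathbb Q$-linear map
$$\ell:M\to\varprojlim_{\times p}\mathbb Q_p/\mathbb Z_p=\mathbb Q_p,\qquad F\mapsto\big(\ell_0(F/p^n)\big)_{n\ge0}.$$
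This map is nonzero, and it sends $D+2H(D)$ into $\mathbb Z_p$.

Take any $F\in M$, and multiply it by a positive integer so that $F,HF\in12D$. Then $F\wp$, $F\wp'$ and $(HF)\wp$ lie in $D((T))$. Apply $H$ and $\ell$ to series coefficientwise. Homogeneity gives $H\wp=z\wp'+2\wp$, so
$$2zF\wp'=2H(F\wp)-(4F+2HF)\wp .$$
Thus both $g=\ell(F\wp')$ and $2\log(1+T)\,g$ lie in $T^{-3}\mathbb Z_p[[T]]$.

The series $2T^3\log(1+T)\,g\in\mathbb Z_p[[T]]$ vanishes at $\zeta-1$ for every $p$-power root of unity $\zeta$. By the Weierstrass preparation theorem it is zero. So $g=0$. The coefficient of $T^{-3}$ in $g$ is $-2\ell(F)$, so $\ell=0$, a contradiction. ∎

*Proof of Theorem A.* View $\widetilde M$ as the polynomial ring $M[L_1]$. Let $J_j\subseteq M$ be the group of coefficients of $L_1^j$ in elements of $J$ of degree at most $j$.

The function $|\lambda|=Q_2+\frac1{24}$ lies in $\Lambda_{\mathbb Z}$, and
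$$\langle|\lambda|f\rangle_q=\Big(q\frac d{dq}+L_1\Big)\langle f\rangle_q.$$
So this operator preserves $J$. For $F\in M$, Ramanujan's identities give
$$\Big(q\frac d{dq}+L_1\Big)(FL_1^j)=\big((1-2j-2H)F\big)L_1^{j+1}+(\text{terms of lower degree}).$$
Therefore $J_{j+1}\supseteq(1-2j-2H)J_j$.

By Proposition 4.1 and Lemma 4.2, $J_1\supseteq D+(1-2H)D=M$. The operator $1-2j-2H$ acts on each $M_k$ by an odd integer, so it is invertible on $M$. Hence $J_j=M$ for all $j\ge1$.

Given $F\in\widetilde M_{\mathbb Z}$, we can therefore subtract elements of $J$ until its degree in $L_1$ is zero. The remainder lies in $M\cap\mathbb Z[[q]]=D\subseteq J$. ∎

**Remark.** Functions of mixed weight are necessary in Theorem A. A homogeneous $f$ of even weight is invariant under conjugation of partitions, so $f((2))+f((1,1))$ is even if $f$ is integer-valued. But $\Delta/\prod(1-q^n)=q-23q^2+\cdots$.

## 5. Proof of Theorem B

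**Part 1.** By continuity, $\langle\mathcal C_p\rangle_q\subseteq V_p$. Any $F\in V_p$ can be written as $\sum_jp^jF_j$ with $F_j\in D$. By Theorem A, $F_j=\langle f_j\rangle_q$ with $f_j\in\Lambda_{\mathbb Z}$, and then $F=\langle\sum_j p^jf_j\rangle_q$.

Now suppose $f\in\mathcal C_p$ has bracket zero. Choose $g\in\Lambda_{\mathbb Z}$ with $g\equiv f\pmod{p^r}$. Theorem A gives $g_1\in\Lambda_{\mathbb Z}$ with $\langle g\rangle_q=p^r\langle g_1\rangle_q$. Then $g-p^rg_1$ has bracket zero and is congruent to $f$ modulo $p^r$.

**Part 2.** Since $D\subseteq\widetilde M_{\mathbb Z}\subseteq V_p$, the rings $D$ and $\widetilde M_{\mathbb Z}$ have the same image in $(\mathbb Z/p^r)[[q]]$. By Theorem A, it suffices to show that the residue functions are exactly the reductions of elements of $\Lambda_{\mathbb Z}$.

Adding a cell of content $c$ to $\lambda$ adds $\vartheta(z)e^{cz}$ to $W_\lambda(z)$. Hence
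$$\Lambda=\mathbb Q[b_0,b_1,\dots],\qquad b_k(\lambda)=\sum_{\square\in\lambda}\binom{c(\square)}k .$$
Modulo a power of $p$, each $\binom ck$ is periodic in $c$ with $p$-power period. For $f\in\Lambda_{\mathbb Z}$, the value $f\bmod p^r$ is determined by finitely many $b_k$ modulo a fixed power of $p$. So it is a residue function.

Conversely, let $N$ be a power of $p$. By Mahler's theorem, every function $(\mathbb Z/N)^n\to\mathbb Z/p^s$ is the reduction of an integer-valued polynomial. Applied to the indicator of $a$, this gives $g_a\in\Lambda_{\mathbb Z}$ with $g_a\equiv n_{a,N}\pmod N$. A second application writes any residue function as the reduction of an integer-valued polynomial in the $g_a$.

**Part 3** requires homogeneous preimages.

**Proposition 5.1.** *Every monomial $E_4^aE_6^b$ is the $q$-bracket of a $\mathbb Z[\frac12]$-valued function in $\Lambda_{4a+6b}$.*

*Proof.* Write the monomial as $\prod_{i=1}^nE_{k_i}$ with $k_i\in\{4,6\}$. Put $T_i=e^{z_i}-1$ and $R=\mathbb Z[\frac12][[T,T_1,\dots,T_n]]$, and define
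$$\rho(t)=\frac{e^{zt}-1}{t}\Big(1-\sum_i\delta_{z_i}(t)\Big)^{1/2}.$$
Expand the square root by the binomial series. Each partial sum is $R$-admissible by Lemma 2.2(a). Passing to the limit, $\Omega_\rho$ takes values in $R$. Moreover,
$$\nu_\rho=\delta_z\Big(1-\sum_i\delta_{z_i}\Big)=\delta_z-\sum_i\big(\delta_{z+z_i}+\delta_{z-z_i}-2\delta_z-2\delta_{z_i}\big).$$

Recall Weierstrass's identity
$$\frac{\Theta(z+z_i)\Theta(z-z_i)}{\Theta(z)^2\Theta(z_i)^2}=\wp(z_i)-\wp(z).$$
Its case $q=0$, together with (1), gives the second equality in
$$\Phi:=\frac{\Omega_\rho}{\vartheta(z)}\prod_i\Big(\frac1{\vartheta(z_i)^2}-\frac1{\vartheta(z)^2}\Big)=\frac{e^{\beta(\nu_\rho)}\Omega_\rho}{z}\prod_i\Big(\frac1{z_i^2}-\frac1{z^2}\Big).\tag{4}$$
The general case, together with Proposition 2.1(i), gives
$$\langle\Phi\rangle_q=\frac1{\Theta(z)}\prod_i\big(\wp(z_i)-\wp(z)\big).$$

Put $m_4=240$ and $m_6=-6048$. Let $f$ be $\prod_im_{k_i}$ times the coefficient of $z^{-1}\prod_iz_i^{k_i-2}$ in $\Phi$. Then $\langle f\rangle_q=\prod_iE_{k_i}$. By the last expression in (4) and Proposition 2.1(iii), $f$ is homogeneous of weight $\sum_ik_i$.

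It remains to check integrality. The definition in (4) shows that $\Phi(\lambda)\in T^{-2n-1}\prod_iT_i^{-2}\cdot R$. The functional $[z^{-1}]$ is the residue against $dT/(1+T)$, so it takes integer values on $\mathbb Z((T))$.

The functionals $240[z^2]$ and $6048[z^4]$ take integer values on $T^{-2}\mathbb Z[[T]]$. Indeed, they take the values $\pm1$ on $\vartheta^{-2}=T^{-2}+T^{-1}$, they vanish on $T^{-1}$, and $j![z^j]T^s\in\mathbb Z$ for $s\ge0$. Hence $f(\lambda)\in\mathbb Z[\frac12]$. ∎

*Proof of Part 3.* By definition, Serre's forms of weight $k$ are the uniform limits of rational modular forms whose weights tend to $k$. They form a $\mathbb Q_p$-vector space, and $E_2$ is such a form of weight 2 [S, §§1.4, 2.1]. So a limit of homogeneous quasimodular forms with weights tending to $k$ is a Serre form of weight $k$. This proves the "if" direction.

For the converse, put $e=Q_{p-1}/Q_{p-1}(\varnothing)\in\Lambda_{p-1}$. By the von Staudt–Clausen theorem,
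$$Q_{p-1}(\varnothing)=-\frac{B_{p-1}(1-2^{2-p})}{(p-1)!}$$
has $p$-adic valuation $-1$. The function $Q_{p-1}-Q_{p-1}(\varnothing)$ is $p$-integral. Hence $e\equiv1\pmod p$ on $\mathcal P$. So $e^s$ is defined for $s\in\mathbb Z_p$, and it depends continuously on $s$ in the uniform norm.

Let $F\in\mathbb Z_p[[q]]$ be a Serre form of weight $k$. It is congruent modulo $p$ to a $p$-integral modular form of some weight $k_0\equiv k\pmod{p-1}$. As $p\ge5$, that form lies in $\mathbb Z_{(p)}[E_4,E_6]$. By Proposition 5.1 it equals $\langle g_0\rangle_q$ for some $\mathbb Z_{(p)}$-valued $g_0\in\Lambda_{k_0}$.

Write $k=k_0+(p-1)s_0$ with $s_0\in\mathbb Z_p$. By the "if" direction, $(F-\langle g_0e^{s_0}\rangle_q)/p$ is again a Serre form of weight $k$, and it has coefficients in $\mathbb Z_p$. Iterating, we obtain $F=\langle f\rangle_q$ with
$$f=\sum_{j\ge0}p^jg_je^{s_j},\qquad g_j\in\Lambda_{k_j}\ \text{$p$-integral},\qquad k=k_j+(p-1)s_j .$$

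Given $r$, choose an integer $k'\ge\max_{j<r}k_j$ with $k'\equiv k\pmod{(p-1)p^r}$. Then $\sum_{j<r}p^jg_je^{(k'-k_j)/(p-1)}$ lies in $\Lambda_{k'}$ and is congruent to $f$ modulo $p^r$. So $f$ is a limit of the required kind. ∎

## 6. Proof of Theorem C

### 6.1. Characters

The zero mode of the state $h_{-n_1}\cdots h_{-n_m}$ is
$$\sum_{d_1+\dots+d_m=0}\ \prod_i\binom{-d_i-1}{n_i-1}\ {:}h_{d_1}\cdots h_{d_m}{:}\,,\qquad h_0=0.$$
By Mahler's theorem, the polynomials $\binom{-t-1}{n-1}$ form an orthonormal basis of $C(\mathbb Z_p,\mathbb Z_p)$. So $\binom{-t-1}{n-1}\mapsto h_{-n}$ extends to a continuous linear map $h:C(\mathbb Z_p,\mathbb Z_p)\to\mathsf S^\circ$.

For polynomials $\phi_i$, the zero mode of $h(\phi_1)\cdots h(\phi_m)$ is the degree-preserving part of $[\epsilon_1\cdots\epsilon_m]\Gamma_{\sum\epsilon_i\phi_i}$. Proposition 2.1(i) therefore gives Wick's formula
$$\chi\big(h(\phi_1)\cdots h(\phi_m)\big)=\sum_{\text{perfect matchings}}\ \prod_{\{i,j\}}X\big(t\,\phi_i(t)\phi_j(-t)\big).\tag{5}$$
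It extends by continuity to all continuous $\phi_i$. In particular $\chi(\mathsf S^\circ)\subseteq V_p$.

Let $N\ge3$ be a power of $p$, let $a\in(\mathbb Z/N)^\times$, and let $\mathbf 1_a$ be the indicator of $a+N\mathbb Z_p$. Put
$$x_a=x_{a,N}=X(\mathbf 1_a)\bmod p\ \in\mathbb F_p[[q]],\qquad v_a=h(\mathbf 1_a)h(\mathbf 1_{-a})\in\mathsf S^\circ.$$
Note that $x_{-a}=-x_a$.

Call a monomial $x_{a_1,N}\cdots x_{a_m,N}$ *squarefree* if the $a_i$ are distinct in $(\mathbb Z/N)^\times/\pm1$. In that case only one matching contributes to the character of $v_{a_1}\cdots v_{a_m}$, so
$$\chi(v_{a_1}\cdots v_{a_m})=\prod_iX(t\mathbf 1_{a_i})\equiv\prod_ia_ix_{a_i}\pmod p.\tag{6}$$
Similarly,
$$\chi(v_a^2)=2X(t\mathbf 1_a)^2.\tag{7}$$

Higher powers of $v_a$ produce factorials, which eventually vanish modulo $p$. We will show that they are not needed.

### 6.2. Relations

Let $\overline V=V_p/pV_p\subset\mathbb F_p[[q]]$. Let $A_k\subseteq\overline V$ be the span of the products of at most $k$ series $X(\phi)\bmod p$, with $\phi\in C(\mathbb Z_p,\mathbb Z_p)$ supported on $\mathbb Z_p^\times$.

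Modulo $p$, each function $t^2\phi$ is supported on $\mathbb Z_p^\times$. So Proposition 3.1 gives $\overline V=\bigcup_kA_k$. Continuous functions are locally constant modulo $p$. So each element of $A_k$ is a polynomial of degree at most $k$ in the $x_{a,N}$, for every sufficiently large $N$.

The next lemma is a classical residue relation among weight-one Eisenstein series. Its three-term case is the relation exploited by Borisov and Gunnells [BG].

**Lemma 6.1.** *Let $r\geq3$. If $a_1,\dots,a_r\in(\mathbb Z/N)^\times$ have sum zero, then*
$$\sum_{i=1}^r\prod_{j\ne i}x_{a_j}\in A_{r-2}.$$

*Proof.* Take $0<q<1$ and $0<a<N$, and consider Kronecker's function
$$F_a(w)=\sum_{n\in\mathbb Z}\frac{w^n}{1-q^{a+nN}}=\frac1{1-w}+\sum_{n\ge0}w^ny_{a+nN}-\sum_{n<0}w^ny_{-a-nN}.$$
The first series converges for $q^N<|w|<1$. The second expression continues it to $q^N<|w|<q^{-N}$, with a single pole at $w=1$. For $1<|w|<q^{-N}$, expanding $1/(1-w)=-\sum_{n<0}w^n$ shows that $F_a(w)=q^aF_a(q^Nw)$.

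Choose representatives $0<a_i<N$ and write $\sum_ia_i=mN$. Then $w^m\prod_iF_{a_i}(w)$ is invariant under $w\mapsto q^Nw$. Integrating it against $dw/w$ over the two circles $|w|=q^{\pm N/2}$ shows that its residue at $w=1$ is zero. With $w=1-U$, this reads
$$[U^{r-1}]\ (1-U)^{m-1}\prod_{i=1}^r\bigg(1+\sum_{j\ge0}(-1)^jU^{j+1}X\Big(\binom{(t-a_i)/N}{j}\mathbf 1_{a_i}\Big)\bigg)=0 .$$

This is an identity in $\mathbb Z[[q]]$. Every function inside $X$ is continuous, $\mathbb Z_p$-valued and supported on $\mathbb Z_p^\times$. The terms with $r-1$ factors $X(\cdot)$ give the sum in the statement. All other terms have at most $r-2$ such factors. ∎

Let $\mathcal W\subseteq\overline V$ be the span of the squarefree monomials of all levels $N$, including the empty monomial.

**Proposition 6.2.** *If $p$ is odd, then $\overline V=\mathcal W$. If $p=2$, then $\overline V$ is spanned by $\mathcal W$ and the squares $x_{a,N}^2$.*

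*Proof.* Suppose $p$ is odd. Lemma 6.1 for $(a,a,-2a)$ gives
$$x_a^2\equiv2x_ax_{2a}\pmod{A_1}.\tag{8}$$
Fix $k\ge1$ and take $N>2^k+1$. Then $a,2a,\dots,2^ka$ are distinct in $(\mathbb Z/N)^\times/\pm1$ for every unit $a$.

Let $P$ be a squarefree monomial of level $N$ and degree $j<k$. If $x_a$ or $x_{-a}$ occurs in $P$, then (8) gives
$$Px_a\equiv2Px_{2a}\pmod{A_j}.$$
We keep doubling the index. After at most $j$ steps it reaches a class that does not occur in $P$. So $Px_a$ is congruent modulo $A_j$ to a multiple of a squarefree monomial of level $N$.

Adding factors one at a time, every monomial of degree $k$ and level $N$ lies in $\mathcal W+A_{k-1}$. Thus $A_k\subseteq\mathcal W+A_{k-1}$, and induction gives $\overline V=\mathcal W$.

Now suppose $p=2$. Lemma 6.1 for $(a,a,c,-c-2a)$ gives $x_a^2(x_c+x_{c+2a})\in A_2$. Since $2a$ generates $2\mathbb Z/N\mathbb Z$, telescoping gives $x_a^2(x_c+x_{c'})\in A_2$ for all odd $a,c,c'$. Applying this at level $2N$, we get
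$$x_{a,N}^2\,x_{c,N}=\big(x_{a,2N}^2+x_{a+N,2N}^2\big)\big(x_{c,2N}+x_{c+N,2N}\big)\in A_2 .$$
So a monomial of degree $k\ge3$ is either squarefree or lies in $A_{k-1}$. By induction $\overline V=\mathcal W+A_2$, and $A_2$ is spanned by squarefree monomials and squares. ∎

### 6.3. Conclusion

Suppose $p$ is odd. By (6) and Proposition 6.2, every $F\in V_p$ can be written as $\chi(u_0)+pF_1$ with $u_0\in\mathsf S^\circ$ and $F_1\in V_p$. Iterating gives $F=\chi(\sum_jp^ju_j)$. Hence $\chi(\mathsf S^\circ)=V_p$.

Suppose $p=2$. By (6), (7) and Proposition 6.2, every $F\in V_2$ satisfies $2F=\chi(u_0)+4F_1$ with $u_0\in\mathsf S^\circ$ and $F_1\in V_2$. Iterating gives $2F=\chi(\sum_j2^ju_j)$. Hence $2V_2\subseteq\chi(\mathsf S^\circ)$.

In both cases, inverting $p$ shows that $\chi:\mathsf S\to V_p[1/p]$ is surjective.

It remains to show that $\chi(\mathsf S^\circ)\ne V_2$. By the computation in Proposition 2.1(i), the normalized trace of $\prod_dh_{-d}^{m_d}h_d^{m_d}$ is $\prod_dm_d!\,(d\,y_d)^{m_d}$. All other normally ordered monomials have trace zero. Modulo $(2,q^3)$, each of these products is $0$, $1$ or $q+q^2$. So the coefficients of $q$ and $q^2$ in any element of $\chi(\mathsf S^\circ)$ agree modulo 2. This excludes $\Delta=q-24q^2+\cdots\in V_2$. ∎
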